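# A sharp Pinsker inequality for the deficit in the transport–entropy inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cordero-Erausquin bounded the deficit $\delta(\nu)=H(\nu|\mu)-\mathcal W_{c_V}(\mu,\nu)$ in the transport inequality for $\mu=e^{-V}dx$ from below by a second transport cost. We show that for convex $V$ on $\mathbb R^n$, $n\ge4$, the deficit is at least $1/(2n)$ times the squared total variation distance to the translates of $\mu$, and that this constant is optimal. This gives sharp stability constants for the Prékopa–Leindler inequality with a log-concave majorant and for the Brascamp–Lieb inequality. We also add a total variation term to Cordero-Erausquin's theorem without assuming convexity. In the Gaussian case we obtain a dimension-free remainder that is additive over products.

## 1. Introduction

Let $V:\mathbb R^n\to\mathbb R$ be locally Lipschitz, and let $\mu=e^{-V}dx$ be a probability measure with
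$$\int|x|^2d\mu<\infty,\qquad J:=\int|\nabla V|^2d\mu<\infty .$$
Let $h$ be the best constant in $h\int|f-\int f\,d\mu|\,d\mu\le\int|\nabla f|\,d\mu$. We assume $h>0$, which is automatic for convex $V$. Put
$$c_V(x,y)=V(y)-V(x)-\nabla V(x)\cdot(y-x),\qquad \mathcal N(t)=\min(t^2,t).$$
We write $\mathcal W_c$ for the optimal transport cost, $H$ for relative entropy and $\tau_a$ for translation by $a$. Measures are identified with their densities, and
$$\mathrm{TV}(\mu,\nu)=\tfrac12\int|\mu-\nu|,\qquad \mathrm{Hel}^2(\mu,\nu)=\int(\sqrt\mu-\sqrt\nu)^2 .$$

For $H(\nu|\mu)<\infty$, the deficit $\delta(\nu)=H(\nu|\mu)-\mathcal W_{c_V}(\mu,\nu)$ is nonnegative [2]. For convex $V$ it vanishes exactly at the translates of $\mu$ [1]. The main theorem of [1] states that if $\mu$ and $\nu$ have the same barycenter, then
$$H(\nu|\mu)\ge \mathcal W_{c_V+c\,\mathcal N(h|y-x|)}(\mu,\nu) \tag{1}$$
with a universal $c>0$.

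### Previous results

**Transport remainders.** Inequality (1) improves the Gaussian estimate of Fathi, Indrei and Ledoux [3]. For convex $V$, the proof of the KLS conjecture (see [4]) identifies $h$ with $\|\mathrm{Cov}\,\mu\|_{\rm op}^{-1/2}$ up to a universal factor. A transport remainder, however, controls only weak convergence. For the standard Gaussian $\gamma$ and $\nu\propto(1+\cos kx_1)\gamma$, it tends to $0$ as $k\to\infty$, while $\mathrm{TV}(\gamma,\nu)\to1/\pi$.

**Total variation remainders.** These have been derived from stability of the Prékopa–Leindler inequality [5, 6, 7]. The best result I know is that of Machado and Ramos [7]. It bounds the $L^1$ distance by $e^{Cn}$ times the square root of the normalized Prékopa–Leindler deficit, improving the constant $n^{O(n)}$ of Figalli, van Hintum and Tiba [5]. Their bound is exponential even for two log-concave inputs. They deduce $L^1$ stability of Talagrand's inequality. In [8] they prove $L^1$ stability of the Brascamp–Lieb inequality with a dimensional constant.

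For convex bodies, the Brunn–Minkowski stability constant of Figalli, Maggi and Pratelli [9] was improved by Kolesnikov and Milman [10], whose bound is of order $n^5$ given KLS. Harutyunyan [11] conjectured the order $n^2$.

**Products.** It is noted in [1] that for $\mu=\gamma$ and product measures $\nu$, the remainder in (1) has order $\sqrt n$, whereas the deficit has order $n$. The bound of Bolley, Gentil and Guillin [12] scales correctly, but it vanishes whenever $\nu$ and $\gamma$ have the same differential entropy. Mikulincer [13] obtained dimension-free bounds under spectral gap or covariance assumptions on $\nu$.

### New results

Put $n_*=\max(n,4)$. In the three theorems, $H(\nu|\mu)<\infty$.

**Theorem 1.** *Let $V$ be convex.*

*(a) If $\nu$ and $\mu$ have the same barycenter, then $\displaystyle\delta(\nu)\ge\frac{\mathrm{TV}(\mu,\nu)^2}{2(n+4)}$.*

*(b) For every $\nu$,*
$$\delta(\nu)\ge\frac1{2n_*}\,\inf_a\mathrm{TV}(\tau_a\mu,\nu)^2 .$$

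*In no dimension does either inequality hold for all convex $V$ with a constant larger than $1/(2n)$. In particular, (b) is sharp for every $n\ge4$.*

The next theorem strengthens (1) under its original hypotheses.

**Theorem 2.** *There is a universal $c>0$ such that, for $V$ not necessarily convex and $\nu$ with the same barycenter as $\mu$,*
$$H(\nu|\mu)\ge \mathcal W_{c_V+c\,\mathcal N(h|y-x|)}(\mu,\nu)+c\,\frac{\mathrm{TV}(\mu,\nu)^2}{n+J/h^2}.$$
*If $V-\Lambda|x|^2/2$ is concave for some $\Lambda>0$, the last term may be replaced by the dimension-free term $c\,\mathrm{Hel}^2(\mu,\nu)/(1+\Lambda/h^2)$.*

**Theorem 3.** *For $\mu=\gamma$,*
$$H(\nu|\gamma)-\tfrac12W_2^2(\gamma,\nu)\ge\frac1{41}\,\inf_a\Big(-2\log\int\sqrt{\nu\,\tau_a\gamma}\Big).$$

Both sides are additive over products and vanish only at translates of $\gamma$. Thus Theorem 3 removes the loss of $\sqrt n$ with no further assumption on $\nu$.

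Theorem 1 and its proof have two consequences.

**Corollary 4.** *Let $f_0,f_1$ be probability densities and $0<\lambda<1$. Let $k$ be log-concave, with $k((1-\lambda)x+\lambda y)\ge f_0(x)^{1-\lambda}f_1(y)^\lambda$ for all $x,y$. Then*
$$\log\int k\ \ge\ \frac{\lambda(1-\lambda)}{2n_*}\,\inf_a\mathrm{TV}(f_0,\tau_af_1)^2,$$
*and the constant is sharp for $n\ge4$. In particular, for convex bodies $K,L$,*
$$|K+L|^{1/n}\ge\big(|K|^{1/n}+|L|^{1/n}\big)\Big(1+\frac{A(K,L)^2}{32\,n\,n_*\,\sigma^{1/n}}\Big).$$
*Here $\sigma=\max(|K|/|L|,|L|/|K|)$, and $A(K,L)=\inf_a|K_0\triangle(L_0+a)|$ for the unit-volume dilates $K_0,L_0$.*

The last inequality has the order conjectured in [11].

**Corollary 5.** *Let $V\in C^2$ with $D^2V\succ0$, and let $f\in C_c^2$. Put $\bar f=\int f\,d\mu$ and $v_0=\int x(f-\bar f)\,d\mu$. Then*
$$\int (D^2V)^{-1}\nabla f\cdot\nabla f\,d\mu-\mathrm{Var}_\mu f\ \ge\ \frac1{4n}\Big(\int|f-\bar f-v_0\cdot\nabla V|\,d\mu\Big)^2 .$$
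*The constant is sharp for every $n\ge1$.*

**The main external input.** Theorem 1 and the corollaries use the weighted logarithmic Minkowski inequality of Liu, Sun and Xiong [15], stated as (3) below. Their work extends OpenAI's proof of the logarithmic Brunn–Minkowski conjecture [14]. Both are recent preprints, and Theorems 2 and 3 do not depend on them. That inequalities of this type imply stability for symmetric bodies was observed in [10]. A related Brascamp–Lieb inequality for even measures is in [16].

## 2. The entropy form of the deficit

We assume from now on that $\mu$ is centered. Integration by parts gives $\int\nabla V\,d\mu=0$ and $\int x\cdot\nabla V\,d\mu=n$. Put $F(z)=z-\log(1+z)$ and $S(\nu)=-\int\nu\log\nu$.

Let $\mathcal P$ be the set of probability densities with finite first moment and finite $S$. For $\nu\in\mathcal P$ and $\beta\ge0$, define
$$\delta_\beta(\nu)=\sup_\pi\int\big[\nabla V(x)\cdot y-\beta\mathcal N(h|y-x|)\big]d\pi-n+S(\mu)-S(\nu). \tag{2}$$
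The supremum is over couplings of $\mu$ and $\nu$ for which the integral is defined.

Suppose $H(\nu|\mu)<\infty$. Both $|x|$ and $V_-$ have an exponential moment under $\mu$: the first because $h>0$, the second by Sobolev's inequality applied to $e^{-V}\in W^{1,1}$. Hence both are $\nu$-integrable, and so is $(\log\nu)_-$. Since $V=\log(\nu/\mu)-\log\nu$, we get $V\in L^1(\nu)$ and $\nu\in\mathcal P$. Expanding $c_V$ then gives
$$\delta_\beta(\nu)=H(\nu|\mu)-\mathcal W_{c_V+\beta\mathcal N(h|y-x|)}(\mu,\nu).$$
We therefore set $\delta=\delta_0$ on all of $\mathcal P$, and we prove Theorem 1 for all $\nu\in\mathcal P$. Note that $\delta(\tau_a\nu)=\delta(\nu)$.

**Lemma 6.** *Every centered $\nu\in\mathcal P$ is the total variation limit of centered, compactly supported $\nu_j\in\mathcal P$ with $\limsup\delta_\beta(\nu_j)\le\delta_\beta(\nu)$. The same holds with "smooth, positive and with finite second moment" in place of "compactly supported".*

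*Proof.* Write $\nu=(1-\varepsilon_j)\nu_j+\varepsilon_j\nu_j'$, where $\nu_j$ is $\nu$ conditioned on $\{|y|\le j\}$. Then $S(\nu_j)\to S(\nu)$.

If $\pi_j$ couples $\mu$ and $\nu_j$, then $(1-\varepsilon_j)\pi_j+\varepsilon_j\,\mu\otimes\nu_j'$ couples $\mu$ and $\nu$. The second part contributes $o(1)$ to (2), because $\int\nabla V\,d\mu=0$ and $\nu$ has a first moment. Recentering $\nu_j$ also changes (2) by $o(1)$, since $\mathcal N$ is $2$-Lipschitz. This proves the first claim.

For the second, convolve $\nu_j$ with $N(0,t^2\mathrm{Id})$ for small $t$. This does not decrease $S$, and it changes the supremum in (2) by at most $(\sqrt J+2\beta h)\,t\sqrt n$. ∎

## 3. Proof of Theorem 1

In this section $V$ is convex. We first show that the deficit controls the Kantorovich potential, and then that the potential controls the measure of every set.

### 3.1. The geometric input

For a convex body $K\subset\mathbb R^m$, $m\ge2$, with $0$ in its interior, let
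$$\Psi(K)=\min_\xi\int_Ke^{-\xi\cdot z}dz.$$
The minimizer $\xi_K$ is characterized by the property that the probability density $\rho_K=e^{-\xi_K\cdot z}/\Psi(K)$ on $K$ is centered. Let $h_K$ be the support function and $\mathbf n$ the outer unit normal. Then $d\omega_K=\frac1m h_K(\mathbf n)\rho_K\,d\mathcal H^{m-1}$ is a probability measure on $\partial K$.

Theorem 1.5 of [15] states that for two such bodies and all $p>0$,
$$\int (h_L/h_K)^p(\mathbf n)\,d\omega_K\ge\big(\Psi(L)/\Psi(K)\big)^{p/m}.$$
Letting $p\downarrow0$ gives
$$\log\frac{\Psi(L)}{\Psi(K)}\le\int_{\partial K}h_K(\mathbf n)\log\frac{h_L(\mathbf n)}{h_K(\mathbf n)}\;\rho_K\,d\mathcal H^{m-1}. \tag{3}$$
By Jensen's inequality, every centered probability density $\eta$ on $L$ satisfies $S(\eta)\le\log\Psi(L)$.

### 3.2. Control of the potential

Call a lower semicontinuous convex $\varphi:\mathbb R^n\to(-\infty,\infty]$ *admissible* if $\int e^{-\varphi}=1$ and $\varphi^*(\nabla V)\in L^1(\mu)$, where $^*$ is the Legendre transform. For such $\varphi$, and $\nu\in\mathcal P$ with $\varphi\in L^1(\nu)$, put
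$$g=(\varphi^*-V^*)(\nabla V),\qquad D=\int g\,d\mu,\qquad \kappa=H(\nu|e^{-\varphi})=\int\varphi\,d\nu-S(\nu).$$
Translating $\varphi$ and $\nu$ together changes neither $D$ nor $\kappa$.

We have $V^*(\nabla V)=x\cdot\nabla V-V$, whose $\mu$-mean is $n-S(\mu)$. For compactly supported $\nu$, Kantorovich duality [17, Theorem 5.10] therefore gives
$$\delta(\nu)=\inf_\varphi\,(D+\kappa). \tag{4}$$
Indeed, the potential on the side of $\nu$ may be taken continuous on a closed ball containing the support of $\nu$, and $+\infty$ outside. Its convex envelope, plus a constant, is admissible.

Define
$$w=V^*(\nabla V)+S(\mu)+1 .$$
Since $V^*(p)\ge\int(p\cdot x-V)\,d\mu=-S(\mu)$,
$$w\ge1,\qquad\int(w-1)\,d\mu=n. \tag{5}$$

**Lemma 7.** *If $\nu$ is centered, there is a function $z>-1$ such that $g-wz$ is constant and*
$$\int wF(z)\,d\mu\le D+\kappa.$$

*Proof.* Put $\tilde w=\varphi^*(\nabla V)+\int\varphi\,d\nu+1$. As above, $\tilde w\ge1$. We claim that
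$$S(\nu)-S(\mu)\le\int w\log(\tilde w/w)\,d\mu. \tag{6}$$
Granting this, take $z=\tilde w/w-1$. Then $g-wz$ is constant, and
$$\int wF(z)\,d\mu\le\int(\tilde w-w)\,d\mu-S(\nu)+S(\mu)=D+\kappa .$$

To prove (6), we apply (3) to epigraphs in $\mathbb R^{n+1}$. For large $R$, let
$$K_R=\{(x,s):V(x)\le s\le R\},\qquad Z_R=\int_{K_R}e^{-s}\,dx\,ds,$$
and let $b_R$ be the barycenter of the density $e^{-s}/Z_R$ on $K_R$. Then $Z_R\to1$ and $b_R\to(0,S(\mu)+1)$. The body $K=K_R-b_R$ has $\xi_K=e_{n+1}$, so $\log\Psi(K)\to S(\mu)+1$.

Fix a convex body $L$ with $0$ in its interior. For large $R$ we have $h_K(e_{n+1})>h_L(e_{n+1})$, so the top face of $K$ contributes negatively to (3). By homogeneity of support functions, the graph of $V$ contributes
$$\frac1{Z_R}\int_{\{V<R\}}w_R\log\frac{h_L(\nabla V,-1)}{w_R}\,d\mu,\qquad w_R=\big((x,V(x))-b_R\big)\cdot(\nabla V,-1).$$
Here $w_R\to w$ almost everywhere, and the integrand is at most $h_L(\nabla V,-1)\in L^1(\mu)$. Fatou's lemma gives
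$$\log\Psi(L)-S(\mu)-1\le\int w\log\frac{h_L(\nabla V,-1)}{w}\,d\mu. \tag{7}$$

Now let $\eta$ be the law of $(Y,\varphi(Y)+\mathcal E)$, where $Y\sim\nu$ and $\mathcal E$ is an independent standard exponential variable. It is supported in $\operatorname{epi}\varphi$, has entropy $S(\nu)+1$, and has barycenter $b'=(0,\int\varphi\,d\nu+1)$.

Let $\eta_R$ be $\eta$ conditioned on the closed ball $B_R$, and let $b_R'$ be its barycenter. Apply (7) to $L=(\operatorname{epi}\varphi\cap B_R)-b_R'$. We have $b'_R\to b'$ and
$$\log\Psi(L)\ge S(\eta_R)\to S(\nu)+1,\qquad h_L(p,-1)\le\varphi^*(p)-b_R'\cdot(p,-1).$$
Fatou's lemma, with the majorant $|\varphi^*(\nabla V)|+C(1+|\nabla V|)$, gives (6). ∎

If $e^{-\varphi}$ is centered, we may apply Lemma 7 with $e^{-\varphi}$ in place of $\nu$, and obtain $\int wF(z)\,d\mu\le D$. In particular, $D\ge0$ for every admissible $\varphi$.

**Lemma 8.** *Suppose either that $\nu$ is centered and $E=D+\kappa$, or that $e^{-\varphi}$ is centered and $E=D$. Let $\zeta$ be bounded, with $\int\zeta\,d\mu=0$ and $\zeta\le b$. Then*
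$$\int\zeta g\,d\mu\le\sqrt{2E\Big(\int\zeta^2d\mu+n\|\zeta\|_\infty^2\Big)}+bE .$$

*Proof.* For $a<1$ and $z>-1$,
$$az\le F(z)+F(-a)\le F(z)+\frac{a^2}{2(1-a_+)}.$$
The first inequality is $\log u\le u-1$ at $u=(1+z)(1-a)$.

Let $v=\int\zeta^2w\,d\mu$, and take $a=t\zeta$ with $t>0$ and $tb<1$. With $z$ from Lemma 7,
$$\int\zeta g\,d\mu=\int\zeta zw\,d\mu\le\frac Et+\frac{tv}{2(1-tb)}.$$
The infimum over $t$ is $\sqrt{2Ev}+bE$. By (5), $v\le\int\zeta^2d\mu+n\|\zeta\|_\infty^2$. ∎

### 3.3. From the potential to sets

Assume one of the two alternatives of Lemma 8. Let $A$ be a Borel set with $d:=\nu(A)-\mu(A)>0$, and put
$$r=\nu(A),\qquad s=\mu(A^c),\qquad q=\int_Ae^{-\varphi},\qquad M=\max(r,s).$$
Then $r,s,q>0$ and $r+s=1+d$.

**Lemma 9.** *With this notation,*
$$(1+d)\log(1+d)\le\sqrt{2E(rs+nM^2)}+\sqrt{2\kappa\, r(1-r)}+sE+rD+\kappa. \tag{8}$$

*Proof.* For $\lambda\in\mathbb R$, let $\psi=(\max(\varphi^*-\lambda,V^*))^*$. Then $\psi\le\min(\varphi+\lambda,V)$. Also $e^{-\psi}$ is integrable, because $\psi^*$ is finite near $0$. The inequality $D\ge0$, applied to the admissible function $\psi+\log\int e^{-\psi}$, gives
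$$\int(g-\lambda)_+\,d\mu\ge\log\int e^{-\psi}\ge\log(qe^{-\lambda}+s). \tag{9}$$

Put $\theta=r/(1+d)\in(0,1)$. Choose $\lambda$ with $\mu(g>\lambda)\le\theta\le\mu(g\ge\lambda)$. Choose $\chi$ with $1_{\{g>\lambda\}}\le\chi\le1_{\{g\ge\lambda\}}$ and $\int\chi\,d\mu=\theta$. The left side of (9) then equals $\int\chi g\,d\mu-\lambda\theta$. By concavity of the logarithm, the right side is at least
$$\theta\log\frac{qe^{-\lambda}}\theta+(1-\theta)\log\frac s{1-\theta}=\log(1+d)-\theta\log\frac rq-\lambda\theta .$$
Multiplying by $1+d$ and setting $\zeta=(1+d)\chi-r$, we obtain
$$(1+d)\log(1+d)\le\int\zeta g\,d\mu+rD+r\log(r/q).$$
The function $\zeta$ has mean zero and takes values in $[-r,s]$, so $\int\zeta^2d\mu\le rs$. Lemma 8 gives
$$\int\zeta g\,d\mu\le\sqrt{2E(rs+nM^2)}+sE.$$

It remains to prove $r\log(r/q)\le\kappa+\sqrt{2\kappa r(1-r)}$. By the data processing inequality,
$$\kappa\ge\kappa_0:=r\log\frac rq+(1-r)\log\frac{1-r}{1-q}.$$
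The claim is clear if $q\ge r$ or $r=1$. Otherwise put $\ell=\log\frac{1-q}{1-r}>0$, so that $r-q\ge(1-r)\ell$. Then
$$\kappa_0=rF\Big(\frac qr-1\Big)+(1-r)(e^\ell-1-\ell)\ge\frac{(1-r)^2\ell^2}{2r}+\frac{(1-r)\ell^2}2=\frac{(1-r)\ell^2}{2r}.$$
Hence $r\log(r/q)=\kappa_0+(1-r)\ell\le\kappa+\sqrt{2\kappa r(1-r)}$. ∎

### 3.4. Conclusion

By Lemma 6 and translation invariance, we may assume that $\nu$ is compactly supported. By (4), it suffices to bound $\varepsilon=D+\kappa$ from below for each admissible $\varphi$. For $0<d\le1$,
$$(1+d)\log(1+d)=d+d^2\int_0^1\frac{1-t}{1+td}\,dt\ge d+(2\log2-1)d^2>d+\tfrac38d^2. \tag{10}$$

**Part (a).** Here $\nu$ is centered and $E=\varepsilon$. We have $rs\le M^2$ and $r(1-r)\le1-M+d$. By Cauchy–Schwarz,
$$M\sqrt{n+1}+\sqrt{r(1-r)}\le\sqrt{n+4}\,\sqrt{M^2+\tfrac13(1-M+d)}\le\sqrt{n+4}\,\big(1+\tfrac d6\big).$$
So the right side of (8) is at most $\sqrt{2(n+4)\varepsilon}\,(1+d/6)+2\varepsilon$.

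If $\varepsilon\le d^2/(2(n+4))$, this is at most $d+(\frac16+\frac15)d^2$, which contradicts (10). Taking the supremum over $A$ proves (a).

**Part (b).** Translate $\varphi$ and $\nu$ together so that $e^{-\varphi}$ is centered, and take $E=D$. By Cauchy–Schwarz, the right side of (8) is at most $\sqrt{2\varepsilon v}+(1+d)\varepsilon$, where
$$v=nM^2+rs+r(1-r)=nM^2+r(2+d-2r).$$
Put $p=1-M$.

- If $M=r$, then $r(2+d-2r)\le d+2p$.
- If $M=s$, then $r=d+p$, and $r(2+d-2r)=(d+p)(2-d-2p)\le2d-d^2+2p$.

In both cases $v\le n_*+2d-d^2$. If $\varepsilon\le d^2/(2n_*)$, the right side of (8) is therefore at most
$$d\Big(1+\frac{2d-d^2}{2n_*}\Big)+\frac{(1+d)d^2}{2n_*}=d+\frac{3d^2}{2n_*}\le d+\tfrac38d^2 .$$
This again contradicts (10), and (b) follows.

**Sharpness.** Let $V=|x|^k+\text{const}$ and $X\sim\mu$, and let $\nu$ be the law of $tX$, where $0<t<1$. By Young's inequality, the coupling $(X,tX)$ is optimal in (2) for $\beta=0$. Thus $\delta(\nu)=nF(t-1)$.

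As $k\to\infty$, $\mu$ converges in total variation to the uniform measure on the unit ball. Hence both $\mathrm{TV}(\mu,\nu)$ and $\inf_a\mathrm{TV}(\tau_a\mu,\nu)$ tend to $1-t^n$. Finally,
$$\frac{nF(t-1)}{(1-t^n)^2}\to\frac1{2n}\qquad(t\uparrow1).\qquad∎$$

## 4. The corollaries

**Proof of Corollary 4.** We may assume $\int k<\infty$. By truncating and renormalizing, we may assume that $f_0,f_1$ are bounded and compactly supported. By approximating $-\log k$ from below with its Lipschitz regularizations, we may assume that $k=Ze^{-V}$, where $V$ is convex and Lipschitz and $Z=\int k$.

For any joint law of $X\sim\mu$, $Y_0\sim f_0$ and $Y_1\sim f_1$, Young's inequality and the hypothesis give
$$\nabla V(X)\cdot\big((1-\lambda)Y_0+\lambda Y_1\big)\le V^*(\nabla V(X))+\log Z-(1-\lambda)\log f_0(Y_0)-\lambda\log f_1(Y_1).$$
Take expectations and optimize the laws of $(X,Y_0)$ and $(X,Y_1)$ separately. This gives
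$$(1-\lambda)\delta(f_0)+\lambda\delta(f_1)\le\log Z.$$
By Theorem 1(b), the triangle inequality and Cauchy–Schwarz,
$$\inf_a\mathrm{TV}(f_0,\tau_af_1)\le\sqrt{2n_*}\Big(\sqrt{\delta(f_0)}+\sqrt{\delta(f_1)}\Big)\le\sqrt{\frac{2n_*\log Z}{\lambda(1-\lambda)}} .$$

For sharpness, take $f_0,f_1$ uniform on balls of radii $1$ and $t$. Their distance is $1-t^n$. As $t\uparrow1$, the smallest $k$ satisfies
$$\log\int k=n\log(1-\lambda+\lambda t)-n\lambda\log t\sim\tfrac n2\lambda(1-\lambda)(1-t)^2 .$$

For convex bodies, take the indicators of $K_0$, $L_0$ and $(1-\lambda)K_0+\lambda L_0$, with $\lambda=|L|^{1/n}/(|K|^{1/n}+|L|^{1/n})$. Then use $\lambda(1-\lambda)\ge1/(4\sigma^{1/n})$. ∎

**Proof of Corollary 5.** Denote the left side by $\Delta$, and put $f_\circ=f-\bar f-v_0\cdot\nabla V$. For small $t>0$, the function $\varphi=V-tf+\log\int e^{tf}d\mu$ is admissible, and uniformly in $x$,
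$$(\varphi^*-V^*)(\nabla V)=tf+\tfrac{t^2}2(D^2V)^{-1}\nabla f\cdot\nabla f-\log\int e^{tf}d\mu+o(t^2).$$
Thus $D=t^2\Delta/2+o(t^2)$. The barycenter of $e^{-\varphi}$ is $tv_0+O(t^2)$. After centering $e^{-\varphi}$, we therefore have $g=tf_\circ+o(t)$ in $L^1(\mu)$.

Apply Lemma 8 to $\zeta=1_{\{f_\circ>0\}}-\theta$, where $\theta=\mu(f_\circ>0)$. Since $\theta(1-\theta)+n\max(\theta,1-\theta)^2\le n$, dividing by $t$ and letting $t\to0$ gives $\frac12\int|f_\circ|\,d\mu\le\sqrt{n\Delta}$.

For sharpness, take $V=|x|^k+\text{const}$ and $f=k|x|^k$. Under $\mu$, $|x|^k$ has the Gamma law with parameter $n/k$. As $k\to\infty$, this gives $\Delta=nk/(k-1)\to n$ and $\int|f_\circ|\,d\mu\to2n$. Cutting off $f$ far away and adding a small multiple of $|x|^2$ to $V$ puts the example within the hypotheses. ∎

## 5. Proof of Theorem 2

By Lemma 6, we may assume that $\nu\in\mathcal P$ is centered, smooth and positive, with finite second moment. The Brenier map $x\mapsto x+u(x)$ from $\mu$ to $\nu$ is then a $C^1$ diffeomorphism [18]. The matrix $Du$ is symmetric and $Du\succ-\mathrm{Id}$.

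Put $R=\int\operatorname{tr}F(Du)\,d\mu$. We use two facts from [1, §2], namely integration by parts and the central lemma of that paper:
$$\int\nabla V\cdot u\,d\mu=\int\operatorname{div}u\,d\mu,\qquad\int\mathcal N(h|u|)\,d\mu\le C_0R,$$
where $C_0$ is universal. Since $S(\nu)-S(\mu)=\int\log\det(\mathrm{Id}+Du)\,d\mu$, inserting the Brenier coupling in (2) gives
$$\delta_\beta(\nu)\ge R/2\qquad\text{for }\beta\le1/(2C_0).$$
It remains to bound the two distances in terms of $R$.

**Truncating the displacement.** Let $\phi$ be a $C^1$, concave, nondecreasing function with $\phi(r)=r$ on $[0,1/h]$ and $\phi\le2/h$. Put $P(v)=\phi(|v|)v/|v|$ and $\tilde u=P(u)$. The matrix $DP$ is symmetric, with $0\preceq DP\preceq\mathrm{Id}$. The eigenvalues $b_i$ of $D\tilde u$ are those of $Q\,Du\,Q$, where $Q=DP(u)^{1/2}$.

Since $Q$ is a contraction, the min–max principle shows that the $j$-th largest positive eigenvalue of $Q\,Du\,Q$ is at most that of $Du$. The same holds with $-Du$ in place of $Du$. Therefore
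$$b_i>-1,\qquad\sum_iF(b_i)\le\operatorname{tr}F(Du).$$

For $t\in[0,1]$, the map $T_t=\mathrm{id}+t\tilde u$ is a proper local diffeomorphism of $\mathbb R^n$, hence a diffeomorphism. Let $\tilde\nu=(T_1)_\#\mu$. Using $h^2|\tilde u|^2\le2\mathcal N(h|u|)$, we have
$$\mathrm{TV}(\nu,\tilde\nu)\le\mu(h|u|>1)\le C_0R,\qquad\int|\tilde u|^2d\mu\le2C_0R/h^2. \tag{11}$$

**Total variation.** Put $m_t=\mu(T_t)\det DT_t$. Then $m_0=\mu$ and $\mathrm{TV}(\mu,\tilde\nu)=\int(\mu-m_1)_+$. For almost every $(x,t)$,
$$\partial_t(\mu-m_t)_+=1_{\{m_t<\mu\}}\,m_t\Big(\nabla V(T_t)\cdot\tilde u-\sum_i\frac{b_i}{1+tb_i}\Big).$$

Since $\int|\nabla V(T_t)|^2m_t=J$, Cauchy–Schwarz bounds the $x$-integral of the first term by $\sqrt J\,\|\tilde u\|_{L^2(\mu)}$. The $t$-integral of the second term is at most
$$-\mu\sum_{b_i<0}\log(1+b_i)=\mu\sum_{b_i<0}\big(|b_i|+F(b_i)\big).$$
For $-1<b<0$ we have $b^2\le2F(b)$. Together with (11), these bounds give
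$$\mathrm{TV}(\mu,\nu)\le\sqrt{2C_0JR}/h+\sqrt{2nR}+(1+C_0)R .$$
As $\mathrm{TV}\le1$, it follows that $\mathrm{TV}(\mu,\nu)^2\le C(n+J/h^2)R$.

**Hellinger distance.** Suppose $V-\Lambda|x|^2/2$ is concave. The field $\tilde u$ is bounded and its divergence is $\mu$-integrable, so $\int\nabla V\cdot\tilde u\,d\mu=\int\sum_i b_i\,d\mu$. Hence
$$H(\tilde\nu|\mu)=\int\big[V(T_1)-V-\log\det DT_1\big]d\mu\le\int\Big[\frac\Lambda2|\tilde u|^2+\sum_iF(b_i)\Big]d\mu\le\Big(1+\frac{C_0\Lambda}{h^2}\Big)R .$$
Using $\mathrm{Hel}^2\le\min(H,2\,\mathrm{TV})$ and the triangle inequality,
$$\mathrm{Hel}^2(\mu,\nu)\le2H(\tilde\nu|\mu)+4\,\mathrm{TV}(\nu,\tilde\nu)\le C(1+\Lambda/h^2)R.\qquad∎$$

## 6. Proof of Theorem 3

We decompose $\nu$ by conditioning on a noisy observation of its Föllmer drift. The pieces will be close in entropy both to $\nu$ and to translates of $\gamma$. The use of the Föllmer process for stability comes from [13, 20].

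The right side of the theorem is translation invariant and continuous in total variation. By Lemma 6, we may assume that $\nu$ is centered and compactly supported. Write $\delta=\delta(\nu)$.

**The Föllmer process.** Let $f_t=(d\nu/d\gamma)*N(0,(1-t)\mathrm{Id})$, and let
$$dX_t=dB_t+v_t\,dt,\qquad X_0=0,\qquad v_t=\nabla\log f_t(X_t).$$
We use the following standard facts [19, 13].

- The variable $X_t$ has density $f_t$ with respect to $N(0,t\,\mathrm{Id})$, and relative entropy $H_t=\frac12\int_0^t\mathbb E|v_s|^2ds$ with respect to that measure. In particular, $X_1\sim\nu$.
- We have $v_t=\int_0^tM_s\,dB_s$, where $M_t=D^2\log f_t(X_t)$. In our setting $D^2\log f_t$ is bounded for each $t<1$.

Put $q(t)=\mathbb E\|M_t\|_{\rm HS}^2$. Then $H_t=\frac12\int_0^t(t-s)q(s)\,ds$ and $X_1-B_1=\int_0^1(1-s)M_s\,dB_s$. The coupling $(B_1,X_1)$ gives Mikulincer's bound [13]:
$$\delta\ge\frac12\int_0^1s(1-s)q(s)\,ds. \tag{12}$$

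By (12), there is $t\in[\frac14,\frac12]$ with $tq(t)\le16\delta$. Fix this $t$, and write $Z=X_t$, $Y=X_1$, $v=v_t$, $M=M_t$ and $q=q(t)$. Put
$$A_1=\frac12\int_0^ts\,q(s)\,ds,\qquad A_2=\frac12\int_t^1(1-s)q(s)\,ds .$$
Then
$$\tfrac t2\mathbb E|v|^2-H_t=A_1,\qquad H_1-\tfrac12\mathbb E|v|^2=A_2-A_1,\qquad\tfrac52A_1+A_2\le5\delta. \tag{13}$$

**The observation carries little information.** Let $G\sim\gamma$ be independent of the process, and put
$$U=v+G,\qquad a=\mathbb E[v|U],\qquad m=\mathbb E|v-a|^2.$$
Let $\mathcal I=I(Z;U)=I(v;U)$ be the mutual information. By the I-MMSE formula [21], $2\mathcal I$ is the integral of the minimum mean square error over signal-to-noise ratios in $[0,1]$. That error is nonincreasing, so $m\le2\mathcal I$.

Given $U$, the density of $Z$ with respect to $N(0,t\,\mathrm{Id})$ is proportional to
$$f_t(z)\exp\big(-\tfrac12|U-\nabla\log f_t(z)|^2\big).$$
Its logarithmic gradient at $Z$ is $v+MG$. Apply the Gaussian logarithmic Sobolev inequality to this conditional law and average over $U$. This gives $H_t+\mathcal I\le\frac t2(\mathbb E|v|^2+q)$, that is,
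$$\mathcal I\le A_1+tq/2. \tag{14}$$

**The pieces are close to Gaussians.** Gaussian integration by parts under the same conditional law gives $\mathbb E[Z|U]=t\,\mathbb E[v+MG|U]$. Moreover, $\mathbb E[Y|Z,G]=Z+(1-t)v$ and $\mathbb E[v\cdot MG]=0$. Hence
$$\mathbb E[a\cdot Y]=\mathbb E|a|^2+t\,\mathbb E[(a-v)\cdot MG]\ge\mathbb E|a|^2-t\sqrt{mq}.$$

Let $\nu_U$ be the law of $Y$ given $U$. By data processing, $\mathbb EH(\nu_U|\nu)=I(Y;U)\le\mathcal I$. Using $\mathbb E|a|^2=\mathbb E|v|^2-m$ and (13),
$$\mathbb EH(\nu_U|\tau_a\gamma)=H_1+I(Y;U)-\mathbb E[a\cdot Y]+\tfrac12\mathbb E|a|^2\le A_2-A_1+\mathcal I+\tfrac m2+t\sqrt{mq}.$$

Since $t\le\frac12$ and $m\le2\mathcal I$, we have $t\sqrt{mq}\le(\mathcal I+tq)/2$. Adding the two entropy bounds and using (13) and (14),
$$\mathbb E\big[H(\nu_U|\nu)+H(\nu_U|\tau_a\gamma)\big]\le\tfrac72\mathcal I+A_2-A_1+\tfrac12tq\le\tfrac52A_1+A_2+\tfrac94tq\le41\,\delta .$$

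Finally, Jensen's inequality gives $-2\log\int\sqrt{\nu\,\tau_a\gamma}\le H(\eta|\nu)+H(\eta|\tau_a\gamma)$ for every probability measure $\eta$. Taking $\eta=\nu_U$ and averaging proves the theorem. ∎

**What is not settled.** For $n\le3$, we have shown only that the best constant in Theorem 1(b) lies in $[1/8,\,1/(2n)]$. We do not claim that the constants in Theorems 2 and 3 are optimal.
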